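\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathscr C}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp Time-Step Restrictions for the Energy Dissipation of Implicit-Explicit Linear Multistep Methods for Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
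\maketitle

\begin{abstract}
The time steps for which an implicit-explicit linear multistep method (IMEX-LMM) dissipates energy on gradient flows with Lipschitz nonlinearity are characterized. For a strictly $A_0$-stable method and any step size, either a nonnegative, consistent modified energy decreases along all numerical solutions, or every enlargement of the Lipschitz bounds admits a periodic numerical solution, which rules out all modified energies. A family of linear inequalities decides which case occurs. It is further proved that no IMEX-LMM of order two or higher is unconditionally energy dissipative. Whatever the number of steps and the stabilization constant, the time step cannot exceed an explicit barrier. For Lipschitz constant $\ell_f$, the barrier is $4/\ell_f$ for flows of Allen--Cahn type and $6\sqrt3\,\varepsilon^2/\ell_f^2$ for flows of Cahn--Hilliard type. It is sharp at every order, and the stabilized IMEX-BDF2 method attains it. For IMEX-BDF6 and flows of Allen--Cahn type, the threshold lies between $1/(16\ell_f)$ and $1/(15\ell_f)$; the previous sufficient bound was $1/(625\ell_f)$.
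\end{abstract}

\noindent\textbf{Key words.} Linear multistep method, implicit-explicit method, gradient flow, energy dissipation, time-step barrier, periodic solution

\smallskip
\noindent\textbf{MSC codes.} 35K55, 65L06, 65L20, 65M12

\section{Introduction}

The Allen--Cahn, Cahn--Hilliard and phase field crystal equations are gradient flows of the form
\begin{equation}\label{eq:flow}
u_t=\mathcal M\bigl[\Lc u+f(u)\bigr],\qquad E[u]=\tfrac12(\Lc u,u)+\F(u),
\end{equation}
where $\mathcal M$ is negative definite, $\Lc$ is positive semi-definite, and $f$ is the gradient of a nonconvex potential $\F$. Their solutions satisfy $\frac{\mathrm d}{\mathrm dt}E[u]=(\mathcal M^{-1}u_t,u_t)\le0$. A time discretization is expected to inherit this law, possibly for a modified energy, and to do so with steps that are as large as possible.

Implicit-explicit linear multistep methods (IMEX-LMMs) are attractive for \eqref{eq:flow} because each step costs one evaluation of $f$ and one linear solve. Their energy analysis goes back to Dahlquist's G-stability \cite{Dahlquist} and the multipliers of Nevanlinna and Odeh \cite{NO}; see \cite{ACYZ} for the sixth-order backward differentiation formula (BDF6). For fully implicit BDF methods, Lyapunov functionals were constructed in \cite{ES,BPA}, and Pierre \cite{Pierre} computed the largest step that the quadratic-form argument allows for BDF3.

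For IMEX-LMMs, Quan, Wang, Wang and Xu showed that testing with $\delta u^n=u^n-u^{n-1}$ works up to order six and no further \cite{QWWX1}. With combinations of several differences, they obtained energy dissipation for IMEX-BDF6 and for methods of orders seven and eight \cite{QWWX2}. These results require $\tau\le\tau_{\max}$, where $\tau_{\max}$ is very small for the high-order methods. At first order, a stabilization term removes the restriction \cite{SY}. At second order, the known unconditional result for the stabilized BDF2 scheme uses an additional regularization whose coefficient grows with $\tau$ \cite{WY}. Such terms have been observed to slow down the dynamics \cite{XLWB}. Multistage methods, in contrast, can be unconditionally dissipative at third order \cite{FTY}.

This leaves two questions. For which steps does a given IMEX-LMM dissipate some energy? How large can these steps be made by choosing the method and the stabilization? This work answers both for the abstract class of gradient flows considered in \cite{QWWX2}. The results are the following.

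\begin{enumerate}
\item[(1)] \emph{Equivalence theorem.} Theorem~\ref{thm:main} shows that, up to an arbitrarily small change of the Lipschitz bounds, three properties of a method and a step size are equivalent: a modified energy is dissipated, there is no nonconstant periodic numerical solution, and a frequency criterion holds. Each method therefore has an exact threshold $\tau_*$, which no other energy argument can improve.

\item[(2)] \emph{Time-step barrier.} By Theorem~\ref{thm:barrier}, every method of order at least two has $\tau_*\le\tau_\sharp$, with an explicit $\tau_\sharp$ that depends only on the class of flows. For the Allen--Cahn equation with $-\ell_-\le f'\le\ell_+$ and $\ell_-\le\ell_+$,
\[
\tau_\sharp=\frac2{\ell_-}+\frac2{\ell_+}.
\]
Thus the order barrier for unconditional energy dissipation is one.

\item[(3)] \emph{Sharpness at every order.} By Theorem~\ref{thm:sharp}, for each $p\ge2$ the supremum of $\tau_*$ over the $p$-step methods of order $p$ equals $\tau_\sharp$.

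\item[(4)] \emph{Classical methods.} The stabilized IMEX-BDF2 method has $\tau_*=\tau_\sharp$. For IMEX-BDF6 and flows of Allen--Cahn type, $\tau_*$ is located within $7\%$, and it is at least $39$ times the bound of \cite{QWWX2}.
\end{enumerate}

Several ideas come from control and optimization. The coefficients $c_j$ below form a Zames--Falb multiplier \cite{ZF}, and Lemma~\ref{lem:interp} is the interpolation theorem of Taylor, Hendrickx and Glineur \cite{THG}. The closest precedent for (1) is due to Kharitenko and Scherer \cite{KS}. For a fixed stable linear system in feedback with a monotone nonlinearity, they proved by duality that failure of the Zames--Falb test gives arbitrarily large gains in higher dimensions. In the present problem the potential is nonconvex, the linear part is only neutrally stable, $\mathcal M$ and $\Lc$ may be unbounded and need not commute, and the conclusions are an energy law or an exact periodic solution. Cycles with a single frequency were constructed by Seiler and Carrasco \cite{SC} and, for the heavy-ball method, by Goujaud, Taylor and Dieuleveut \cite{GTD}. The barrier in (2) is the low-frequency limit of such cycles.

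Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:energy} proves the equivalence theorem, and Section~\ref{sec:barrier} proves the barrier and its sharpness. Section~\ref{sec:bdf} treats the two BDF methods, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Abstract settings}

Let $H$ be a real Hilbert space and $S\subset H$ a subspace. The operators $\K=-\mathcal M^{-1}$ and $\Lc$ map $S$ into $H$ and are symmetric, with $\K$ positive definite and $\Lc$ positive semi-definite. Write $\|v\|_\K^2=(\K v,v)$ and $\|v\|_\Lc^2=(\Lc v,v)$. As in \cite{QWWX2}, we fix $\zeta>0$ and $0<\eta\le1$ and assume
\begin{equation}\label{eq:control}
\|v\|\le\zeta\|v\|_\K^{\eta}\|v\|_\Lc^{1-\eta},\qquad v\in S,
\end{equation}
with $0^0=1$. The Allen--Cahn equation has $\zeta=\eta=1$. The Cahn--Hilliard equation with interface parameter $\varepsilon$ has $\zeta=\varepsilon^{-1/2}$ and $\eta=1/2$.

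The potential $\F:H\to[0,\infty)$ is differentiable, and its gradient satisfies
\begin{equation}\label{eq:slope}
-\ell_-\|u-v\|^2\le(f(u)-f(v),u-v)\le\ell_+\|u-v\|^2,\qquad u,v\in H,
\end{equation}
with $\ell_\pm>0$. The case $\ell_\pm=\ell_f$ is the usual Lipschitz condition. We denote by $\Pc$ the class of all problems satisfying \eqref{eq:control} and \eqref{eq:slope}, and by $\Pc_\varrho$ the class with $\ell_\pm+\varrho$ in place of $\ell_\pm$. Set $\Lambda=\ell_-+\ell_+$ and
\[
I(u,x;v,y)=\tfrac12(x+y,u-v)+\frac1{2\Lambda}\bigl(x-y+\ell_-(u-v),\ \ell_+(u-v)-(x-y)\bigr).
\]

\begin{lemma}[cf.\ \cite{THG}]\label{lem:interp}
\textup{(a)} If \eqref{eq:slope} holds, then $\F(u)-\F(v)\le I(u,f(u);v,f(v))$ for all $u,v\in H$.

\textup{(b)} Let $\dim H<\infty$. If finitely many pairs $(u_i,f_i)$ satisfy $I(u_i,f_i;u_j,f_j)\ge0$ for all $i,j$, then there is $\F\ge0$ satisfying \eqref{eq:slope} and $f(u_i)=f_i$.
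\end{lemma}

\begin{proof}
The function $\mathcal G=\F+\frac{\ell_-}2\|\cdot\|^2$ is convex with $\Lambda$-Lipschitz gradient. Part (a) is a rearrangement of the standard inequality \cite[Theorem 2.1.5]{Nesterov}
\[
\mathcal G(v)\ge\mathcal G(u)+(\nabla\mathcal G(u),v-u)+\frac1{2\Lambda}\|\nabla\mathcal G(u)-\nabla\mathcal G(v)\|^2 .
\]
In (b), the hypothesis is this inequality for the values $\mathcal G_i=\frac{\ell_-}2\|u_i\|^2$ and gradients $g_i=f_i+\ell_-u_i$. Hence the maximum in
\[
\mathcal G^*(y)=\max_i\Bigl\{(u_i,y)-\mathcal G_i+\frac1{2\Lambda}\|y-g_i\|^2\Bigr\}
\]
is attained by $i=j$ at $y=g_j$, so $u_j\in\partial\mathcal G^*(g_j)$. Since $\mathcal G^*$ is $\Lambda^{-1}$-strongly convex, its conjugate $\mathcal G$ has a $\Lambda$-Lipschitz gradient, and $\nabla\mathcal G(u_j)=g_j$. Moreover, $\mathcal G(u)\ge\frac\Lambda2\|u\|^2-C\|u\|-C$. Thus $\mathcal G-\frac{\ell_-}2\|\cdot\|^2$ is bounded below, and adding a constant gives $\F$.
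\end{proof}

\subsection{Formulation of IMEX-LMMs}

Let $\kappa\ge0$ be a stabilization constant and write $f^n=f(u^n)$. A $k$-step IMEX-LMM for the splitting $(\Lc+\kappa,\ f-\kappa)$ is
\begin{equation}\label{eq:scheme}
R^n\coloneqq\frac1\tau\sum_{i=0}^{k-1}a_i\K\delta u^{n-i}+\sum_{i=0}^kB_i(\Lc+\kappa)u^{n-i}+\sum_{i=1}^k\hat B_i\bigl(f^{n-i}-\kappa u^{n-i}\bigr)=0,\qquad n\ge k.
\end{equation}
A \emph{numerical solution} is a sequence in $S$ satisfying \eqref{eq:scheme}. For $\kappa=0$ this is the scheme of \cite{QWWX2}. We use the symbols
\[
d=1-z^{-1},\qquad a=\sum_ia_iz^{-i},\qquad B=\sum_iB_iz^{-i},\qquad\hat B=\sum_i\hat B_iz^{-i},
\]
normalized by $a=B=\hat B=1$ at $z=1$. The method has order $p$ if
\begin{equation}\label{eq:order}
da=\hat B\log z+O(d^{p+1}),\qquad B=\hat B+O(d^p)\qquad(z\to1).
\end{equation}
Define $b$ by $B-\hat B=bd+O(d^2)$. Then $b=0$ for every method of order at least two.

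In Section~\ref{sec:energy} the implicit part is assumed to be strictly $A_0$-stable, in the following sense:
\begin{equation}\label{eq:S}\tag{S}
\begin{aligned}
&a_0\ne0,\qquad a(z)\ne0\quad\text{for }|z|\ge1,\\
&m\,da+lB\ne0\quad\text{for }|z|=1,\ z\ne1,\ m,l\ge0,\ m+l>0.
\end{aligned}
\end{equation}
This holds for the BDF methods of orders one to six \cite[Section V.2]{HW}. It also follows from the multiplier conditions of \cite{QWWX2}.

\section{Modified energy dissipation of IMEX-LMMs}\label{sec:energy}

We first define the modified energy and state the frequency criterion. We then show that the criterion yields a modified energy and that its failure yields a periodic solution. The two results are combined in Theorem~\ref{thm:main}.

An \emph{increment form} is a finite linear combination, with real coefficients independent of $n$, of the products
\begin{equation}\label{eq:products}
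\begin{gathered}
\tau^{-1}(\K\delta u^{n-i},\delta u^{n-j}),\qquad(\Lc\delta u^{n-i},\delta u^{n-j}),\qquad(\delta u^{n-i},\delta u^{n-j}),\\
(\delta f^{n-i},\delta u^{n-j}),\qquad(\delta f^{n-i},\delta f^{n-j}).
\end{gathered}
\end{equation}
The dissipation and the defect of the trapezoidal rule are
\[
D^n=\tau^{-1}\|\delta u^n\|_\K^2+\|\delta u^n\|_\Lc^2+\|\delta f^n\|^2,\qquad
e^n=\F(u^n)-\F(u^{n-1})-\tfrac12(f^n+f^{n-1},\delta u^n).
\]
By Lemma~\ref{lem:interp}(a) and \eqref{eq:control}, $|e^n|\le\frac\Lambda8\|\delta u^n\|^2\le CD^n$. We consider modified energies
\begin{equation}\label{eq:EG}
E_G^n=\sum_{i\ge0}\hat\mu_iE[u^{n-i}]+\sum_{i\ge0}\gamma_ie^{n-i}+G^n,\qquad\sum_i\hat\mu_i=1,
\end{equation}
where the sums are finite and $G^n$ is an increment form with indices at most $n$.

\begin{definition}\label{def:diss}
The method is \emph{energy dissipative} on a class of problems with step $\tau$ if there are an energy \eqref{eq:EG} and constants $c,C,n_0>0$, the same for the whole class, such that every numerical solution satisfies, for $n\ge n_0$,
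\[
E_G^{n+1}+cD^{n+1}\le E_G^n,\qquad E_G^n\ge0,\qquad\bigl|E_G^n-E[u^n]\bigr|\le C\sum_{i=0}^{n_0-1}D^{n-i}.
\]
\end{definition}

In that case $\sum_nD^n<\infty$, and the original energy is bounded uniformly in time.

\subsection{A frequency criterion}

From now on $z=\mathrm e^{\ii\theta}$ unless stated otherwise. Let
\[
\A_\tau=\bigl\{(m,l):\ m>0,\ l\ge0,\ \zeta^2\tau^\eta m^\eta l^{1-\eta}\ge1\bigr\}.
\]
This closed set contains the Rayleigh quotients of $(\K/\tau,\Lc)$ and increases with $\tau$. A \emph{mode} is a tuple $(\theta,m,l,h)\in[0,\pi]\times\A_\tau\times\mathbb C$ such that
\begin{equation}\label{eq:mode}
m\,da+(l+\kappa)B+(h-\kappa)\hat B=0.
\end{equation}
It describes an oscillation $u^n=z^n$, $f^n=hz^n$. By \eqref{eq:S}, $\hat B\ne0$ at every mode. Hence $h$ is determined by $(\theta,m,l)$ and varies continuously with $\theta$. At $\theta=0$ we have $h=-l$. With $\ell_0=(\ell_+-\ell_-)/2$, put
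\[
q(h)=\frac{\re\{(h+\ell_-)(\ell_+-\bar h)\}}{2\Lambda}=\frac\Lambda8-\frac{|h-\ell_0|^2}{2\Lambda},
\]
and define on modes, for $j\in\mathbb Z\setminus\{0\}$,
\begin{equation}\label{eq:psi}
\psi_j=\begin{cases}-\bigl[\sin(j\theta)\im h+|1-z^j|^2q(h)\bigr]/|d|^2,&\theta>0,\\[2pt]
j\bigl(m+b(l+\kappa)\bigr)-j^2q(-l),&\theta=0.\end{cases}
\end{equation}
The criterion is the following feasibility problem, which is linear in its unknowns.

\medskip
\noindent\textbf{(C)}\quad\emph{There are finitely many $c_j\ge0$, with $c_1>0$ and $\sum_jjc_j=1$, such that $\sum_jc_j\psi_j>0$ at every mode.}
\medskip

The set of modes is not compact, so we pass to homogeneous coordinates. Let $\Cc$ be the closed convex cone of all $\xi=(m,l,w,g,r)$ with $g\in\mathbb C$ and
\[
m,l,w,r\ge0,\qquad|g|^2\le wr,\qquad w\le\zeta^2\tau^\eta m^\eta l^{1-\eta}.
\]
Its base $\Cc_1=\{\xi\in\Cc:m+l+r=1\}$ is compact. For $v,y$ in the complexifications of $S,H$, the Cauchy--Schwarz inequality, \eqref{eq:control} and H\"older's inequality give
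\begin{equation}\label{eq:gram}
\xi(v,y)\coloneqq\bigl(\tau^{-1}\|v\|_\K^2,\ \|v\|_\Lc^2,\ \|v\|^2,\ (y,v),\ \|y\|^2\bigr)\in\Cc ,
\end{equation}
where the inner product is linear in its first argument. A mode is identified with $\xi=(m,l,1,h,|h|^2)$. The following functions are real-linear in $\xi$:
\begin{align*}
R&=m\,da+(l+\kappa w)B+(g-\kappa w)\hat B,&Q&=\frac{\Lambda w}8-\frac{r-2\ell_0\re g+\ell_0^2w}{2\Lambda},\\
\Phi_j&=\sin(j\theta)\im g+|1-z^j|^2Q,&\psi_j&=\frac{j\re\{\bar dR\}-\Phi_j}{|d|^2}.
\end{align*}
Finally, let $\Gamma=\{(\theta,\xi)\in[0,\pi]\times\Cc_1:R=0\}$. This set is compact and does not depend on $\ell_\pm$.

\begin{lemma}\label{lem:homog}
\textup{(a)} Each $\psi_j$ is a trigonometric polynomial in $\theta$, and it agrees with \eqref{eq:psi} on modes. Where $R=0$,
\begin{equation}\label{eq:TS}
\psi_j=T_jP-S_jQ,\qquad P=\psi_1+Q,\quad T_j=\frac{\sin j\theta}{\sin\theta},\quad S_j=\frac{|1-z^j|^2}{|d|^2}.
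\end{equation}
In particular, $|\psi_j|\le Cj^2$ on $\Gamma$.

\textup{(b)} Let $\xi\in\Cc$, $R=0$ and $w=0$. Then $l=0$. If $0<\theta\le\pi$, then $m=0$ and $\psi_j=S_jr/(2\Lambda)$. If $\theta=0$, then $\psi_j=jm+j^2r/(2\Lambda)$.

\textup{(c)} Condition \textup{(C)} holds if and only if some finite nonnegative combination of the $\psi_j$ is positive on $\Gamma$.
\end{lemma}

\begin{proof}
Write $B=1+d\beta$ and $\hat B=1+d\hat\beta$, so that $b=\beta(1)-\hat\beta(1)$. Since $\re d=|d|^2/2$,
\begin{align*}
\psi_j={}&j\bigl[m\re a+(\tfrac12+\re\beta)(l+\kappa w)+(\tfrac12+\re\hat\beta)(\re g-\kappa w)\bigr]\\
&-\frac{j\im(\bar d\hat B)+\sin j\theta}{|d|^2}\im g-S_jQ.
\end{align*}
The numerator in the second line is odd and has zero derivative at $\theta=0$, so it is divisible by $|d|^2$. At $\theta=0$, the equation $R=0$ means $g=-l$, and then $\psi_j=j(m+b(l+\kappa w))-j^2Q$. For $\theta>0$ and $R=0$ we have $\psi_j=-\Phi_j/|d|^2$. These formulas give (a), because $|T_j|\le|j|$ and $S_j\le j^2$.

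If $w=0$, then $g=0$ and $R=m\,da+lB$. Thus (b) follows from \eqref{eq:S} and $B(1)=1$.

A point of $\Gamma$ with $w>0$ becomes a positive multiple of a mode when $r$ is lowered to $|g|^2/w$, and this does not increase any $\psi_j$. Together with (b), this shows that (C) implies positivity on $\Gamma$. Conversely, positivity on $\Gamma$ survives a small increase of $c_1$. At $\theta=0$, $\xi=(1,0,0,0,0)$ it gives $\sum_jjc_j>0$, so the $c_j$ can be normalized.
\end{proof}

\subsection{Dissipation, nonnegativity, and consistency of the modified energy}

The \emph{symbol} of an increment form is obtained by replacing the five products \eqref{eq:products} by $\re\{z^{j-i}x\}$, with $x=m,l,w,g,r$, respectively. It is the real part of the form evaluated on $\delta u^n=z^nv$, $\delta f^n=z^ny$, with $\xi=\xi(v,y)$. Shifting both indices of a product changes it by a term $\delta G^n$. Therefore two increment forms with the same symbol differ by $\delta G^n$ for some increment form $G^n$. If all their indices are at most $n$, the same can be arranged for $G^n$.

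\begin{lemma}\label{lem:energy}
If \textup{(C)} holds, the method is energy dissipative on $\Pc$ with step $\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1: The multiplier.}
Let $\psi=\sum_jc_j\psi_j$. The map $(\theta,g)\mapsto(-\theta,\bar g)$ preserves $\psi$ and conjugates $R$. Hence, for every real $\theta$, the compact convex set $\{(\psi,R):\xi\in\Cc_1\}$ is disjoint from $(-\infty,0]\times\{0\}$. Strict separation gives $t\ge0$ and $\omega\in\mathbb C$ with $t\psi+\re\{\bar\omega R\}>0$ on $\Cc_1$. After increasing $t$ slightly and dividing by it, we may take $t=1$.

The admissible $\omega$ form a convex set, and each of them remains admissible for nearby $\theta$. A partition of unity gives a continuous periodic choice $\omega(\theta)$. We average it with $\overline{\omega(-\theta)}$ and approximate uniformly by a trigonometric polynomial with real coefficients. Put $\mu=1+\bar d\omega=\sum_i\mu_iz^{-i}$, where $i$ may be negative. Then $\sum_i\mu_i=1$ and
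\begin{equation}\label{eq:Psi}
\Psi\coloneqq\psi+\re\{\bar\omega R\}=\frac{\re\{\bar\mu\bar dR\}-\sum_jc_j\Phi_j}{|d|^2}\ge2c\,(m+l+r)
\end{equation}
for some $c>0$, all $\theta$ and all $\xi\in\Cc$.

\emph{Step 2: A nonnegative increment form.}
Write $\Psi-c(m+l+r)=\sum_j\Psi_j(\xi)z^j$. If $N$ exceeds the degree and is large enough, then $\tilde\Psi=\sum_j(1-|j|/N)^{-1}\Psi_j(\xi)z^j$ is still nonnegative on $\Cc$. Let $\theta_\nu=\pi\nu/N$ and $z_\nu=\mathrm e^{\ii\theta_\nu}$. Convolution with the Fej\'er kernel, evaluated by an exact quadrature, gives
\begin{equation}\label{eq:fejer}
\Psi(\theta,\xi)-c(m+l+r)=\frac1{2N^2}\sum_{\nu=0}^{2N-1}\Bigl|\sum_{i=0}^{N-1}(z_\nu/z)^i\Bigr|^2\tilde\Psi(\theta_\nu,\xi).
\end{equation}
For real sequences define
\[
X^n=\frac1{2N^2}\sum_{\nu=0}^{2N-1}\tilde\Psi\Bigl(\theta_\nu,\ \xi\Bigl(\sum_{i=0}^{N-1}z_\nu^i\delta u^{n-i},\sum_{i=0}^{N-1}z_\nu^i\delta f^{n-i}\Bigr)\Bigr).
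\]
This is an increment form, and $X^n\ge0$ by \eqref{eq:gram}. Its symbol is the even part of \eqref{eq:fejer} under $(\theta,g)\mapsto(-\theta,\bar g)$. Since \eqref{eq:fejer} is already even, $X^n+cD^n$ has symbol $\Psi$.

\emph{Step 3: Dissipation.}
Let $(u^n)$ be any sequence in $S$, not necessarily a numerical solution. Put
\[
V^n=\tfrac12(f^n+f^{n-1},\delta u^n),\qquad W^n=\tfrac12\delta\|u^n\|_\Lc^2+V^n=\delta E[u^n]-e^n.
\]
By the normalization of $B$ and $\hat B$, each difference $(R^n,\delta u^{n-i})-W^{n-i}$ is an increment form. For a sequence $x$, let $[x]_j^n=\sum_{i=0}^{j-1}x^{n-i}$ if $j>0$, and $[x]_j^n=-\sum_{i=1}^{-j}x^{n+i}$ if $j<0$. Then $u^n-u^{n-j}=[\delta u]_j^n$, so
\[
Y_j^n\coloneqq I(u^n,f^n;u^{n-j},f^{n-j})-[V]_j^n
\]
is an increment form. Lemma~\ref{lem:interp}(a) states that $Y_j^n\ge[e]_j^n$.

Consider the increment form
\[
Z^n=\Bigl(R^n,\sum_i\mu_i\delta u^{n-i}\Bigr)-\sum_i\mu_iW^{n-i}-\sum_jc_jY_j^n .
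\]
We compute its symbol by inserting $u^n=z^nv/d$ and $f^n=z^ny/d$. After multiplication by $|d|^2$, the first term gives $\re\{\bar\mu\bar dR\}$, each $W$ and each $V$ gives $\sin\theta\im g$, and $I(u^n,f^n;u^{n-j},f^{n-j})$ gives $\Phi_j$. Since $\sum_i\mu_i=\sum_jjc_j$, the symbol of $Z^n$ is $\Psi$. Furthermore,
\[
\Bigl(R^n,\sum_i\mu_i\delta u^{n-i}\Bigr)\ge\sum_i\mu_i\,\delta E[u^{n-i}]+\Bigl(\sum_jc_j[e]_j^n-\sum_i\mu_ie^{n-i}\Bigr)+Z^n .
\]
The coefficients of the defects sum to zero, so the middle term is a backward difference of a finite combination of defects. Replace $n$ by $n-J$, with $J$ so large that no index exceeds $n$. By Step 2, $Z^{n-J}=\delta G^n+X^n+cD^n$ for some $G^n$. We obtain an energy \eqref{eq:EG}, with $\hat\mu_i=\mu_{i-J}$, such that every sequence satisfies
\begin{equation}\label{eq:master}
E_G^n-E_G^{n-1}+cD^n\le\Bigl(R^{n-J},\sum_i\mu_i\delta u^{n-J-i}\Bigr).
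\end{equation}
For a numerical solution the right-hand side vanishes when $n\ge n_0$, with $n_0$ fixed and large.

\emph{Step 4: Nonnegativity.}
Taking $\xi=(1,0,0,0,0)$ in \eqref{eq:Psi} gives $\re\{a\bar\mu\}>0$ on the unit circle. By \eqref{eq:S}, $a$ has winding number zero, and hence so does $\mu$. Therefore $\mu=\mu^+(z^{-1})\mu^-(z)$, where $\mu^\pm$ are real polynomials without zeros in the closed unit disk.

Fix a numerical solution and $n\ge n_0$. Keep $u^0,\dots,u^n$, and redefine the later terms by
\[
\sum_i\mu_i^+\delta u^{n'-i}=0,\qquad n'>n.
\]
The new increments decay exponentially within a finite-dimensional subspace of $S$. Hence $u^{n'}$ has a limit $u^\infty\in S$, and $E_G^{n'}\to E[u^\infty]$. For the new sequence, $R^{n'}=0$ when $k\le n'\le n$. When $n'>n$, we have $\sum_i\mu_i\delta u^{n'-i}=0$, because the factor $\mu^-(z)$ only shifts forward. So the right-hand side of \eqref{eq:master} vanishes at every index beyond $n$. It follows that $E_G^n\ge E[u^\infty]\ge0$.

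\emph{Step 5: Consistency.}
Along a numerical solution, $W^n=W^n-(R^n,\delta u^n)$ is an increment form. Thus $|\delta E[u^n]|\le C\sum_{i<k}D^{n-i}$. Since $\sum_i\hat\mu_i=1$, the last inequality of Definition~\ref{def:diss} follows.
\end{proof}

\subsection{Periodic solutions and the equivalence theorem}

\begin{lemma}\label{lem:cycle}
If \textup{(C)} fails, then for every $\varrho>0$ some finite-dimensional problem in $\Pc_\varrho$ has a nonconstant periodic numerical solution with step $\tau$.
\end{lemma}

\begin{proof}
A superscript $\varrho$ marks quantities formed with $\ell_\pm+\varrho$. This change preserves $\ell_0$. Hence $\psi_j^\varrho=\psi_j-S_j\Delta$, where $\Delta=Q^\varrho-Q$ is nonnegative on $\Cc$ and vanishes only if $w=r=0$.

\emph{Step 1: Finite families of modes suffice.}
Suppose that finitely many modes $(\theta_i,m_i,l_i,h_i)$, with $0<\theta_i\in\frac{2\pi}N\mathbb Z$, and weights $w_i>0$ satisfy
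\begin{equation}\label{eq:family}
\sum_iw_i\psi_j^\varrho(\theta_i,m_i,l_i,h_i)\le0,\qquad0<|j|\le N/2 .
\end{equation}
By periodicity in $j$, this then holds for all $j$. Let $H=S$ be the real Hilbert space with one complex coordinate for each mode. Set $\K=\operatorname{diag}(\tau m_i)$ and $\Lc=\operatorname{diag}(l_i)$. H\"older's inequality gives \eqref{eq:control}. Define
\[
u_i^n=\frac{\sqrt{w_i}\,\mathrm e^{\ii n\theta_i}}{|1-\mathrm e^{\ii\theta_i}|},\qquad f_i^n=h_iu_i^n .
\]
By \eqref{eq:mode}, these $N$-periodic sequences satisfy $R^n=0$. The quantity $I^\varrho(u^n,f^n;u^{n-j},f^{n-j})$ is the negative of the sum in \eqref{eq:family}. Lemma~\ref{lem:interp}(b) therefore provides a potential with $f(u^n)=f^n$. It remains to find a nonempty family satisfying \eqref{eq:family}.

We shall \emph{reduce} points $(\theta,\xi)$ with $\xi\in\Cc$ and $R=0$ as follows. If $w>0$, we lower $r$ to $|g|^2/w$ and obtain a positive multiple of a mode. If $w=0$ and $\theta>0$, we discard the point. By Lemma~\ref{lem:homog}(b), neither operation increases any $\psi_j^\varrho$.

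\emph{Step 2: Duality.}
By Lemma~\ref{lem:homog}(c), the convex cone generated by the $\psi_j$ misses the open cone of positive functions in $C(\Gamma)$. The Hahn--Banach and Riesz theorems give a probability measure $\sigma$ on $\Gamma$ with
\begin{equation}\label{eq:dual}
\int\psi_j\,\mathrm d\sigma\le0\qquad\text{for all }j\ne0 .
\end{equation}
Let $M_j=\int S_j\Delta\,\mathrm d\sigma=M_{-j}$. Then $\int\psi_j^\varrho\,\mathrm d\sigma\le-M_j\le0$.

\emph{Step 3: The case $M_N=0$ for some $N\ge1$.}
By Lemma~\ref{lem:homog}(b), $\Delta$ vanishes on $\Gamma$ only at the point $\theta=0$, $\xi=(1,0,0,0,0)$. So $\sigma$ is carried by this point and by the fibers over $0<\theta\in\frac{2\pi}N\mathbb Z$. The function $\psi_N$ vanishes on these fibers and equals $N$ at the exceptional point. By \eqref{eq:dual}, that point has no mass.

Integrate $\xi$ over each fiber and reduce the resulting points. Not all of them are discarded, since otherwise $\int\psi_1\,\mathrm d\sigma>0$. This gives \eqref{eq:family}.

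\emph{Step 4: The case $M_j>0$ for all $j$.}
Choose a mode $\xi_*$ at $\theta=0$ with $0<l<\ell_-$. Then $\psi_j^\varrho(0,\xi_*)=jP_*-j^2Q_*$ with $Q_*>0$. This is at most $-Q_*j^2/2$ for all but finitely many $j$. Hence there are small $t,c>0$ such that
\[
t\,\psi_j^\varrho(0,\xi_*)+\int\psi_j^\varrho\,\mathrm d\sigma\le-2cj^2\qquad\text{for all }j\ne0.
\]
Since $|\psi_j^\varrho|\le Cj^2$ on $\Gamma$, we may delete the part of $\sigma$ over a short interval $0<\theta<\theta_*$ at a cost of at most $cj^2$. Add $t\xi_*$ to the integral of $\xi$ over the fiber $\theta=0$, and reduce. The result is a weighted mode at $\theta=0$, whose contribution we write as $jP_0-j^2Q_0$. Then
\begin{equation}\label{eq:strict}
jP_0-j^2Q_0+\int_{\theta\ge\theta_*}\psi_j^\varrho\,\mathrm d\sigma\le-cj^2\qquad\text{for all }j\ne0 .
\end{equation}

On the set where $\xi\in\Cc$, $R=0$, $m+l+r\le2$ and $\theta_*/2\le\theta\le\pi$, the functions $\psi_j^\varrho=-\Phi_j^\varrho/|d|^2$ are bounded by a constant $C_1$ independent of $j$. Thus \eqref{eq:strict} implies $Q_0>0$. Fix $J$ such that
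\begin{equation}\label{eq:J}
(|P_0|+1)|j|-\frac{2Q_0}{\pi^2}j^2+C_1<0\qquad\text{for }|j|>J.
\end{equation}
Approximate $\sigma$ on $\{\theta\ge\theta_*\}$ by a finitely supported measure of the same mass, so that the left-hand side of \eqref{eq:strict} stays negative for $0<|j|\le J$. Then reduce its atoms.

Now take a large even $N$. Move the mode at $\theta=0$ to $\theta=2\pi/N$, and move every other mode to the nearest multiple of $2\pi/N$. Keep $m$, $l$ and the weights, and determine $h$ from \eqref{eq:mode}. By continuity, \eqref{eq:family} holds for $0<|j|\le J$ when $N$ is large.

For $J<|j|\le N/2$ we have $S_j(2\pi/N)\ge4j^2/\pi^2$. By \eqref{eq:TS}, the first mode then contributes at most $(|P_0|+1)|j|-2Q_0j^2/\pi^2$. The others contribute at most $C_1$ in total. So \eqref{eq:J} gives \eqref{eq:family} in this range as well.
\end{proof}

\begin{theorem}\label{thm:main}
Let the method \eqref{eq:scheme} satisfy \eqref{eq:S}, and let $\tau>0$ and $\kappa\ge0$. The following statements are equivalent.
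\begin{enumerate}
\item[\textup{(i)}] For some $\varrho>0$, the method is energy dissipative on $\Pc_\varrho$ with step $\tau$.
\item[\textup{(ii)}] For some $\varrho>0$, no finite-dimensional problem in $\Pc_\varrho$ has a nonconstant periodic numerical solution with step $\tau$.
\item[\textup{(iii)}] Condition \textup{(C)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), a periodic solution has $D^n=0$ and is therefore constant. This proves (ii). Lemma~\ref{lem:cycle} shows that (ii) implies (iii). Under (iii), $\sum_jc_j\psi_j$ is positive on the compact set $\Gamma$. It remains positive when $\ell_\pm$ are increased slightly, and Lemma~\ref{lem:energy} gives (i).
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\tau_*$ be the supremum of the steps for which \textup{(C)} holds. Then $\tau_*>0$, and the method is energy dissipative on $\Pc$ for $\tau<\tau_*$. For $\tau>\tau_*$, there is a nonconstant periodic numerical solution in every $\Pc_\varrho$. If $\kappa=0$, there is one in $\Pc$ itself.
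\end{corollary}

\begin{proof}
As $\tau\downarrow0$, the compact sets $\Gamma$ decrease to their common part $\{w=0\}$, where $\psi_1>0$. Hence $\tau_*>0$. The next two claims follow because the set of modes increases with $\tau$.

Let $\kappa=0$ and $\tau_*<\tau'<\tau$. Take a periodic solution with step $\tau'$ for a problem $(\K,\Lc,\F)$ in $\Pc_\varrho$, and put $s=\min_\pm\ell_\pm/(\ell_\pm+\varrho)$. The same sequence is a solution with step $\tau$ for the problem $(s\tau\K/\tau',s\Lc,s\F)$. This problem lies in $\Pc$ if $\varrho$ is so small that $s(\tau/\tau')^\eta\ge1$.
\end{proof}

\begin{remark}
A periodic solution excludes every functional of finitely many consecutive iterates that decreases strictly along nonstationary solutions. Nothing is therefore lost by restricting attention to the form \eqref{eq:EG}. The proofs never use $\hat B_0=0$, so they cover fully implicit methods too.
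\end{remark}

\section{The time-step barrier and high-order IMEX-LMMs}\label{sec:barrier}

With $\bar\eta=(1-\eta)/\eta$, define
\begin{equation}\label{eq:sharp}
\tau_\sharp=\frac{2(\ell_-+\ell_+)\,\zeta^{-2/\eta}}{\displaystyle\max_{0\le l\le\ell_-}l^{\bar\eta}(\ell_--l)(\ell_++l)}.
\end{equation}
If $\tau<\tau_\sharp$, then $m>q(-l)$ on all of $\A_\tau$. If $\tau>\tau_\sharp$, then $m<q(-l)$ at some point of $\A_\tau$. For $\ell_\pm=\ell_f$, the constants of the Allen--Cahn equation give $\tau_\sharp=4/\ell_f$, and those of the Cahn--Hilliard equation give $\tau_\sharp=6\sqrt3\,\varepsilon^2/\ell_f^2$.

\subsection{A barrier for all methods of order at least two}

The mechanism is simple. A method of order two integrates a constant force exactly, so it moves a distance proportional to $\tau$ in each step. If this distance is large, a potential can have the same downhill slope at all iterates and still rise from each iterate to the next. Potentials of this kind also appear in lower bounds for nonconvex optimization \cite{DS}. The next lemma turns this motion into a cycle, using the single-frequency construction of \cite{SC}.

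\begin{lemma}\label{lem:scalar}
Consider a scalar recurrence with finitely many real coefficients,
\begin{equation}\label{eq:scalar}
\sum_i\alpha_i\delta u^{n-i}+\sum_i\hat B_i\,g(u^{n-i})=0,\qquad\sum_i\hat B_i=1,\quad\sum_i\alpha_i=\frac1{\tau_{\rm eff}}.
\end{equation}
Let $\lambda_\pm>0$ and $\tau_{\rm eff}>2/\lambda_-+2/\lambda_+$. Then \eqref{eq:scalar} has a nonconstant periodic solution for some smooth $g$ with $-\lambda_-<g'<\lambda_+$. Outside a bounded interval, $g'$ can be given any constant value in this range.
\end{lemma}

\begin{proof}
Let $\theta=2\pi/N$ with $N$ large, $t=\lambda_+/(\lambda_-+\lambda_+)$, and
\[
h=-\frac d{\hat B}\sum_i\alpha_iz^{-i}=-\frac{\ii\theta}{\tau_{\rm eff}}+O(\theta^2).
\]
The sequences $u^n=\re\{\mathrm e^{\ii(n+t/2)\theta}\}$ and $g^n=\re\{h\,\mathrm e^{\ii(n+t/2)\theta}\}$ satisfy the recurrence. Since $0<t<1$, the values $u^0,\dots,u^{N-1}$ are distinct. Their difference quotients are
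\[
\frac{g^n-g^{n'}}{u^n-u^{n'}}=\re h+\im h\,\cot\frac{(n+n'+t)\pi}N .
\]
The cotangent lies between $-\cot((1-t)\pi/N)$ and $\cot(t\pi/N)$. So all quotients lie in an interval whose endpoints tend, as $N\to\infty$, to
\[
-\frac2{t\,\tau_{\rm eff}}>-\lambda_-\qquad\text{and}\qquad\frac2{(1-t)\tau_{\rm eff}}<\lambda_+ .
\]
For large $N$, we interpolate the points $(u^n,g^n)$ piecewise linearly and extend with the prescribed slope. As the slope bounds are strict, the corners can be smoothed without changing the values at the nodes.
\end{proof}

\begin{theorem}\label{thm:barrier}
Let \eqref{eq:scheme} be any method of order at least two, with any number of steps and any $\kappa$, which may depend on $\tau$. For every $\tau>\tau_\sharp$, some scalar problem in $\Pc$ has a nonconstant periodic numerical solution. In particular, the method is not unconditionally energy dissipative, and $\tau_*\le\tau_\sharp$ whenever \eqref{eq:S} holds.
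\end{theorem}

\begin{proof}
Choose $(m,l)\in\A_\tau$ with $m<q(-l)$. Then $l<\ell_-$. Take $H=\mathbb R$, $\K=\tau m$, $\Lc=l$ and $g(u)=lu+f(u)$. The scheme becomes \eqref{eq:scalar} with
\[
\sum_i\alpha_iz^{-i}=ma+(l+\kappa)\frac{B-\hat B}d .
\]
Since $b=0$, we have $\tau_{\rm eff}=1/m$. For $\lambda_-=\ell_--l$ and $\lambda_+=\ell_++l$, we have $2/\lambda_-+2/\lambda_+=1/q(-l)<\tau_{\rm eff}$. Lemma~\ref{lem:scalar} gives $f$ with $-\ell_-<f'<\ell_+$. Prescribing $f'=\ell_+/2$ for large $|u|$ makes the potential bounded below, and adding a constant makes it nonnegative.
\end{proof}

For $\zeta=\eta=1$ and $\ell_-\le\ell_+$, one can take $(m,l)=(1/\tau,0)$. The cycle is then a spatially constant numerical solution of the scalar Allen--Cahn equation, for every $\varepsilon$.

\begin{remark}[Effective time step]
Lemma~\ref{lem:scalar} allows the coefficients to depend on $\tau$. On spatially constant data, the stabilized Euler method for the Allen--Cahn equation has $\tau_{\rm eff}=\tau/(1+\kappa\tau)$. A method of order $p\ge2$ with an added regularization $A\tau^{p-1}\delta u^n$ has $\tau_{\rm eff}=\tau/(1+A\tau^p)$. Such schemes can be dissipative for all $\tau$ only if $\tau_{\rm eff}$ never exceeds $2/\ell_-+2/\ell_+$. The slowdown described in \cite{XLWB} is thus unavoidable for multistep schemes.
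\end{remark}

\subsection{Methods of every order that approach the barrier}

The methods below have order $p$ at low frequencies and behave like the stabilized Euler method at high frequencies. Placing parasitic roots near $z=1$ for such a purpose is an idea from linear stability theory; see \cite{JN}.

\begin{theorem}\label{thm:sharp}
Let $p\ge2$, $\kappa\ge\ell_+$ and $\bar\tau<\tau_\sharp$. For $s>1$, set
\begin{equation}\label{eq:family-p}
\Pi=(1+sd)(1+s^2d)^{p-2},\qquad\hat B=(1-d)\Pi,\qquad B=\hat B+s^{2p-3}d^p,
\end{equation}
and let $a$ be the Taylor polynomial of degree $p-1$ in $d$ of
\[
\frac{\hat B\log z}d=\Pi\cdot\Bigl(1-\sum_{i\ge1}\frac{d^i}{i(i+1)}\Bigr).
\]
This is a $p$-step IMEX-LMM of order $p$. For all large $s$, it satisfies \eqref{eq:S} and is energy dissipative on $\Pc$ for every $\tau\le\bar\tau$.
\end{theorem}

\begin{proof}
The order conditions \eqref{eq:order} hold by construction, and $\hat B_0=0$ because $1-d=z^{-1}$. Below, all constants are independent of $s$.

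\emph{Step 1: Estimates of the symbols.}
Let $|z|\ge1$, including $z=\infty$. Then $\re d\ge0$ and $|d|\le2$. Write $\Pi=\sum_i\Pi_id^i$. The coefficients are elementary symmetric functions of $p-1$ numbers not smaller than $s$. Hence $\Pi_i\le p\,\Pi_{i+1}/s$ for $i\le p-2$. Since $|1+xd|\ge(1+x|d|)/\sqrt2$ for $x>0$,
\[
|a-\Pi|\le C\sum_{i\le p-2}\Pi_i|d|^{i+1}\le\frac Cs\sum_i\Pi_i|d|^i\le\frac{C'}s|\Pi| .
\]
In particular, $a$ has no zeros in $|z|\ge1$ and $a_0>0$ when $s$ is large.

Next, $B=\Pi\cdot(1-d+d\chi)$, where
\[
\chi=\chi_1\chi_2^{p-2},\qquad\chi_1=\frac{sd}{1+sd},\qquad\chi_2=\frac{s^2d}{1+s^2d}.
\]
We have $|\chi_1|,|\chi_2|\le1$, $\re\chi_1\ge0$ and $|1-\chi_1|\le1/(s|d|)$. Also $|\chi-\chi_1|\le(p-2)|\chi_1||1-\chi_2|\le(p-2)/s$.

Now let $|z|=1$. For $m,\lambda\ge0$ put $y=ma/\Pi+\lambda\chi$ and $M=m+\lambda$. The estimates above give
\begin{align}
\re y&\ge(1-Cs^{-1/2})M&&\text{if }|d|\ge s^{-1/2},\label{eq:high}\\
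\re y&\ge m-CM/s,\qquad|(1-z)y|\le CMs^{-1/2}&&\text{if }|d|\le s^{-1/2}.\label{eq:low}
\end{align}

\emph{Step 2: Verification of \eqref{eq:S}.}
Take $\lambda=l$ with $m+l>0$. Then $m\,da+lB=z^{-1}\Pi\cdot\bigl(l-(1-z)y\bigr)$. If this vanishes at some $z\ne1$, then $y=l/(1-z)$ and $\re y=l/2$. For large $s$ this contradicts \eqref{eq:high}. In the range \eqref{eq:low} it implies $m+l\le C'(m+l)s^{-1/2}$, which is also impossible.

\emph{Step 3: Verification of \textup{(C)} for $\tau=\bar\tau$.}
We take $c_1=1$ and all other $c_j=0$. Let $\lambda=l+\kappa$ and $t=l+\ell_+$. Equation \eqref{eq:mode} gives $h=-l+(1-z)y$. We use the identities
\[
-\tfrac12\cot\tfrac\theta2\,\im h=\re y-\tfrac12\re(h+l),\qquad q(h)+\tfrac12\re h=\frac{\ell_+}2-\frac{|h-\ell_+|^2}{2\Lambda}.
\]
They yield
\[
\psi_1=\re y-\frac t2+\frac{|t-(1-z)y|^2}{2\Lambda},
\]
and this formula is also valid at $\theta=0$. In the range \eqref{eq:high}, for large $s$, we get $\psi_1\ge(M-t)/2>0$ because $\kappa\ge\ell_+$.

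In the range \eqref{eq:low}, apply $|x|^2/(2\Lambda)\ge\nu\re x-\Lambda\nu^2/2$ with $\nu=\min\{t/\Lambda,2\}$. This gives
\[
\psi_1\ge\phi(m,l)-CMs^{-1/2},\qquad
\phi=\begin{cases}m-q(-l),&t\le2\Lambda,\\m+\frac32t-2\Lambda,&t\ge2\Lambda.\end{cases}
\]
Since $\bar\tau<\tau_\sharp$, the continuous function $\phi$ is positive on the closed set $\A_{\bar\tau}$. It also satisfies $\phi\ge m+l-C$. Hence $\phi\ge cM$ on $\A_{\bar\tau}$ for some $c>0$, and $\psi_1>0$ for large $s$.

Thus (C) holds for $\bar\tau$, and therefore for all smaller steps. Lemma~\ref{lem:energy} completes the proof.
\end{proof}

\begin{remark}
Theorems~\ref{thm:barrier} and \ref{thm:sharp} give $\sup\tau_*=\tau_\sharp$ at each order $p\ge2$. The error constants of \eqref{eq:family-p} grow with $s$. These methods establish sharpness and are not claimed to be efficient.
\end{remark}

\section{Thresholds of the IMEX-BDF2 and IMEX-BDF6 schemes}\label{sec:bdf}

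The IMEX-BDF$p$ method has $da=\sum_{i=1}^pd^i/i$, $B=1$ and $\hat B=1-d^p$.

\begin{proposition}\label{prop:bdf2}
If $\kappa\ge\ell_-+\ell_+$, the IMEX-BDF2 method has $\tau_*=\tau_\sharp$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:barrier}, it suffices to show $\psi_1>0$ at every mode with $m>q(-l)$. Let $s=\sin^2(\theta/2)$ and $\lambda=l+\kappa\ge\Lambda$. Solving \eqref{eq:mode} gives $\re h=X-l$ and $\psi_1=Y-q(h)\ge Y-q(X-l)$, where
\[
X=\frac{12ms^2+4\lambda s(1+2s)}{1+8s},\qquad Y=(1-s)\,\frac{m(1+6s)+4\lambda s}{1+8s}.
\]
Recall that $q\le\Lambda/8$.

If $s\ge0.7$, then $4s(1+2s)>1+8s$. Hence $X-l>\kappa>\ell_+$ and $q(X-l)<0\le Y$.

If $0.05\le s\le0.7$, then $32s(1-s)\ge1+8s$. Hence $Y>\Lambda/8$.

If $s\le0.05$ and $m\ge\Lambda/4$, then $Y\ge0.85m>\Lambda/8$.

Finally, if $s\le0.05$ and $m<\Lambda/4$, then
\[
Y-m-\frac X2=\frac{s\,[\lambda(2-8s)-m(3+12s)]}{1+8s}\ge0 .
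\]
On the real line, $\max\{q,0\}$ has slope at most $1/2$. Therefore $q(X-l)\le\max\{q(-l),0\}+X/2<m+X/2\le Y$.
\end{proof}

\begin{proposition}\label{prop:bdf6}
Let $\eta=1$, $\kappa=0$ and $\ell_\pm=\ell_f$. The IMEX-BDF6 method satisfies
\[
\frac1{16\,\zeta^2\ell_f}\le\tau_*\le\frac1{15\,\zeta^2\ell_f}.
\]
\end{proposition}

The corresponding sufficient bound in \cite{QWWX2} is $1/(625\,\zeta^2\ell_f)$.

\begin{proof}
We measure $m,l,h$ in units of $\ell_f$. Let $\rho=da$ and $x=|d|^2$. From $d+\bar d=d\bar d=x$ we obtain
\begin{gather*}
\im\rho=V\sin\theta,\qquad V=1+\frac x6+\frac{x^2}{30}+\frac{3x^3}{20}-\frac{7x^4}{15}+\frac{x^5}6,\qquad\re\rho=\frac{x^4(45-48x+10x^2)}{120},\\
\im d^6=x^3(x-1)(x-3)\sin\theta,\qquad|\hat B|^2=(x-1)^2(6x^3+3x^2+2x+1).
\end{gather*}
At $\theta=\pi/2$ we have $15\rho=-22+8\ii$ and $\hat B=1+8\ii$. So $(m,l,h)=(15,23,-1)$ solves \eqref{eq:mode}. Hence $u^n=\cos(n\pi/2)$ is a numerical solution for $\K=15\tau\ell_f$, $\Lc=23\ell_f$, and any admissible $f$ with $f(u)=-\ell_fu$ on $[-1,1]$. This problem lies in $\Pc$ when $15\zeta^2\ell_f\tau\ge1$, which proves the upper bound.

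For the lower bound let $m\ge16$. Choose $c_1=49/2$ and $c_{-1}=47/2$. At $\theta=0$ we get $\sum_jc_j\psi_j=m-12+12l^2>0$. For $\theta>0$,
\[
\sum_jc_j\psi_j=12\bigl(|h|^2-2t\im h-1\bigr),\qquad t=\tfrac1{48}\cot\tfrac\theta2,\qquad h=-\frac{m\rho+l}{\hat B}.
\]
It suffices to show that $-2t\im h>1$ or that $|h|>t_*\coloneqq t+\sqrt{1+t^2}$. We note that $|h||\hat B|\ge16V\sin\theta$. Also $V\ge1$ for $0\le x\le1$, because $x+x^5\ge2x^3$. With $y=x-2$,
\begin{gather*}
V=\tfrac8{15}+\tfrac12y+\tfrac{46}{15}y^2+\tfrac{37}{12}y^3+\tfrac65y^4+\tfrac16y^5,\qquad\sin^2\theta=1-\tfrac14y^2,\\
|\hat B|^2=(1+y)^2(65+86y+39y^2+6y^3).
\end{gather*}

\emph{Case $0<x\le1/4$.} Here $\im d^6\ge0$, $|\rho|\le2|d|\le2.08\sin\theta$ and $|\hat B|\le65/64$. Thus
\[
-\im h\ge\frac{16(\im\rho-|\rho|x^3)}{|\hat B|^2}\ge14\sin\theta,\qquad-2t\im h\ge\tfrac76\cos^2\tfrac\theta2>1.
\]

\emph{Case $1/4\le x\le1$.} Here $\sin\theta\ge0.48$ and $|\hat B|\le2$, so $|h|>3>t_*$.

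\emph{Case $-1\le y\le0$.} Here $V\ge\frac8{15}(1+y)+y^2$ and $\sin\theta\ge1-y^2/7$. Hence $16V\sin\theta\ge8.53(1+y)$. Since $|\hat B|\le8.07(1+y)$, we get $|h|>1.05>t_*$.

\emph{Case $0\le y\le1.7$.} Here $t_*<1.022$. We use $\sin\theta\ge1-y^2/4$, $V\ge\frac8{15}+\frac12y+3y^2+3y^3+y^4$ and $|\hat B|\le(1+y)(8.07+5.4y+0.7y^2)$ to obtain
\[
16V\sin\theta-1.022|\hat B|\ge(0.285-5.77y+30y^2)+y^2(9.6+45.2y+4y^2-12y^3-4y^4).
\]
The quadratic has negative discriminant. The quartic has exactly one positive root by Descartes' rule, and it is positive at $y=0$ and $y=1.7$. Hence $|h|>t_*$.

\emph{Case $3.7\le x\le4$.} Here $\re\rho\ge6.7$ and $|\hat B|\le65$, so $|h|>1.6>t_*$.

Thus (C) holds for $\tau=1/(16\zeta^2\ell_f)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

On gradient flows with Lipschitz nonlinearity, a strictly $A_0$-stable IMEX-LMM dissipates a modified energy up to the step at which periodic numerical solutions appear. Multipliers give lower bounds for this step, cycles give upper bounds, and there is no gap between them. Beyond first order, the step never exceeds $\tau_\sharp$, and this barrier can be approached at every order.

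The necessity statements are worst-case results over the class $\Pc$. The potentials that produce cycles depend on the method and on $\tau$, and a particular potential, such as the quartic double well, may allow larger steps. The cycles in Theorem~\ref{thm:barrier} and Proposition~\ref{prop:bdf6} are scalar, but those of Lemma~\ref{lem:cycle} are vector-valued in general. The exact threshold for scalar pointwise nonlinearities is therefore not determined here for every method; Kharitenko \cite{Kh} shows that the analogous test in control theory can fail to be necessary. It also remains open how close a method of order $p\ge3$ can come to $\tau_\sharp$ with a prescribed error constant.

\end{document}
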